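\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\ON}{\mathrm{ON}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\seqs}{{{}^\omega\reals}}

\begin{document}

\title{Cardinality of Wellordered Disjoint Unions of Smooth Quotients by Baire Category}
\author{Claude}
\date{Autonomous unpublished manuscript}


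\begin{abstract}
Assume $\ZF + \AD^+$. Suppose $\kappa$ is an ordinal and, for each $\alpha < \kappa$, $E_\alpha$ is an equivalence relation on $\reals$ whose classes are countable and whose quotient is in bijection with $\reals$. Then $\bigsqcup_{\alpha<\kappa} \reals/E_\alpha$ is in bijection with $\reals \times \kappa$ and is J\'onsson. Chan and Jackson proved this under the further hypothesis $\mathsf{V = L}(\mathscr{P}(\reals))$. The short proof given here needs only Baire category and the $\infty$-Borel code of a single set.

Assume $\ZF + \AD^+$. If a family of nonempty countable sets of reals is a wellordered union of subfamilies which inject into $\reals$, then it has a choice function.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

The problem treated here arose from the study of the J\'onsson property under the axiom of determinacy, $\AD$. Write $X \approx Y$ if $X$ and $Y$ are in bijection. A set $X$ is J\'onsson if every function from the finite injective sequences in $X$ into $X$ omits some value on the sequences from some $Y \subseteq X$ with $Y \approx X$.

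Kleinberg \cite{Kleinberg} derived from $\AD$ that the cardinals $\aleph_n$, $1 \leq n < \omega$, are J\'onsson. Jackson, Ketchersid, Schlutzenberg, and Woodin \cite{JKSW} extended this, in $L(\reals)$, to all uncountable cardinals below $\Theta$. Among sets that cannot be wellordered, Holshouser and Jackson \cite{Holshouser} obtained the property for $\reals$ and for $\reals \times \kappa$ with $\kappa < \Theta$, and Chan \cite{Chan} removed the bound on $\kappa$. In contrast, $\reals/E_0$ is not J\'onsson \cite{ChanMeehan}.

Call an equivalence relation $E$ on $\reals$ smooth if $\reals/E \approx \reals$. The question whether a wellordered disjoint union $\bigsqcup_{\alpha<\kappa} \reals/E_\alpha$ is J\'onsson, when each $E_\alpha$ is smooth with countable classes, was left open in \cite{Chan}. Chan and Jackson \cite{ChanJackson} answered it in $\ZF + \AD^+ + \mathsf{V = L}(\mathscr{P}(\reals))$ by showing that the union is in bijection with $\reals \times \kappa$. The obstacle is that one cannot simply choose a bijection between $\reals/E_\alpha$ and $\reals$ for every $\alpha$. They also show that the conclusion can fail when uncountable classes are allowed.

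The proof in \cite{ChanJackson} first uses Woodin's structure theory for models of $\AD^+ + \mathsf{V = L}(\mathscr{P}(\reals))$ (see \cite{CaicedoKetchersid}) to select an $\infty$-Borel code for each $E_\alpha$. The lower bound then comes from a uniform version of Woodin's perfect set dichotomy, which involves Vop\v{e}nka forcing over the models $\HOD_S^{L[S,x]}$ and the wellfoundedness of the ultrapower by Martin's measure. The upper bound comes from a uniform version of Hjorth's $E_0$-dichotomy \cite{Hjorth}, followed by countable section uniformization for relations on $\mathscr{P}(\delta) \times \reals$.

This paper gives a proof with none of these ingredients. As in \cite{ChanJackson}, there are two injections to find. The first is immediate from Mycielski's theorem, since $\bigcup_{\alpha<\kappa} E_\alpha$ is meager in the plane.

\medskip
\noindent\textbf{Theorem \ref{lower bound}} \textit{$(\ZF + \AD)$ If $\langle E_\alpha : \alpha<\kappa\rangle$ is a sequence of equivalence relations on $\reals$ with countable classes, then $\reals \times \kappa$ injects into $\bigsqcup_{\alpha<\kappa}\reals/E_\alpha$.}
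\medskip

For the second, it is enough to pick a point from every class of every $E_\alpha$.

\medskip
\noindent\textbf{Theorem \ref{choice function}} \textit{$(\ZF + \AD^+)$ Let $\langle \CC_\alpha : \alpha<\kappa\rangle$ be a sequence of families of nonempty countable sets of reals. If each $\CC_\alpha$ injects into $\reals$, then $\bigcup_{\alpha<\kappa}\CC_\alpha$ has a choice function.}
\medskip

The idea is to forget the indices. The enumerations of members of $\bigcup_{\alpha<\kappa}\CC_\alpha$ form a single set of reals, and an $\infty$-Borel code for this set supplies a wellordered algebra of subsets of $\seqs$. Given a member $C$ of the family, one reduces this algebra modulo the sets that are meager in ${}^\omega C$. The zero-one law on the resulting Stone space shows that some set in the algebra determines the first term of a generic enumeration of $C$. The first such set chooses a point of $C$. An injection of $\CC_\alpha$ into $\reals$ is used only to verify that such a set exists, so these injections need not be chosen simultaneously.

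\medskip
\noindent\textbf{Theorem \ref{main theorem}} \textit{$(\ZF + \AD^+)$ If $\langle E_\alpha : \alpha<\kappa\rangle$ is a sequence of smooth equivalence relations on $\reals$ with countable classes, then $\bigsqcup_{\alpha<\kappa}\reals/E_\alpha \approx \reals\times\kappa$, and this set is J\'onsson.}
\medskip

This is the main theorem of \cite{ChanJackson} without the hypothesis $\mathsf{V = L}(\mathscr{P}(\reals))$. Beyond $\AD$, the proof uses only that one set of reals is $\infty$-Borel.

Several of the ideas have earlier sources. The closest relative of Theorem \ref{choice function} is Woodin's countable section uniformization (see \cite{KLZ}), whose extension in \cite{ChanJackson} also serves to select points from classes. Woodin and Hjorth \cite{Hjorth} force with wellordered algebras of definable sets, in the tradition of Vop\v{e}nka and of Harrington's proof of Silver's theorem. Claim 2 below is a category version of the familiar fact that generic filters for such algebras respect $\infty$-Borel codes. Category in the space of enumerations of a countable set is the device behind Vaught transforms. The wellordered additivity of the meager ideal was already applied to these disjoint unions in \cite{Chan}. Fact \ref{product jonsson} is due to Chan, and the proof included here is a variant of the category arguments of \cite{Holshouser} and \cite{Chan}.

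\section{Basics}\label{basics}

\begin{definition}\label{notation}
Throughout, $\reals$ is the Cantor space ${}^\omega 2$, $\kappa$ is an ordinal, and finite sets count as countable. The space $\seqs$ is identified with $\reals$ through a recursive pairing function. The injective sequences from $X$ of length $n$ form the set $[X]^n_=$, and $[X]^{<\omega}_=$ is the union of these sets over $n \in \omega$. The disjoint union $\bigsqcup_{\alpha<\kappa} X_\alpha$ is $\{(\alpha,x) : \alpha<\kappa \wedge x \in X_\alpha\}$.
\end{definition}

\begin{definition}\label{infinity borel}
A set $A \subseteq \reals$ is $\infty$-Borel if $A = \{x : L[S,x] \models \varphi(S,x)\}$ for some set of ordinals $S$ and some formula $\varphi$. Woodin's axiom $\AD^+$ (see \cite{Larson}) implies $\AD$ and has as one of its clauses that all sets of reals are $\infty$-Borel. Nothing else about it will be needed.

A \emph{construction sequence} on $\reals$ (or on $\seqs$) is a wellordered sequence of subsets of the space in which each term is clopen, or is the complement of an earlier term, or is the union of some collection of earlier terms.
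\end{definition}

The next fact is the standard equivalence between the two usual definitions of $\infty$-Borel. It is often phrased with wellfounded trees on ordinals, and listing the nodes of such a tree by increasing rank gives a construction sequence.

\begin{fact}\label{equivalent definition}
$(\ZF)$ (\cite{Larson}; \cite{IkegamiTrang} Fact 1) A set of reals is $\infty$-Borel if and only if it is a term of a construction sequence.
\end{fact}

\begin{fact}\label{consequences of AD}
$(\ZF + \AD)$ (See \cite{Kanamori} Section 27.) Countable choice holds for sets of reals, every subset of a Polish space has the Baire property, and every wellorderable set of reals is countable.
\end{fact}

Countable choice for sets of reals suffices for the classical theory of category in Polish spaces. In particular, the following theorems are available, and their Baire property hypotheses can be omitted.

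\begin{fact}\label{classical}
$(\ZF + \AD)$ (\cite{Kechris} 8.41, 8.46, and 19.1) Let $X$ be a Polish space.

(1) (Kuratowski--Ulam) A set $A \subseteq X \times X$ is meager if and only if its section $A_x$ is meager for comeager many $x$.

(2) (Zero-one law) Let a group $\Gamma$ act on $X$ by homeomorphisms. Suppose that for all nonempty open $U$ and $U'$, there is a $g \in \Gamma$ with $gU \cap U' \neq \emptyset$. Then each $\Gamma$-invariant subset of $X$ is meager or comeager.

(3) (Mycielski) If $M_n \subseteq \reals^n$ is meager for each $n \geq 1$, then there is a $P \subseteq \reals$ homeomorphic to $\reals$ so that $[P]^n_= \cap M_n = \emptyset$ for all $n \geq 1$.
\end{fact}

\begin{fact}\label{additivity}
$(\ZF + \AD)$ (Folklore) In a Polish space, a wellordered union of meager sets is meager.
\end{fact}

\begin{proof}
Let $M = \bigcup_{\xi<\delta} M_\xi$ with each $M_\xi$ meager, and argue by induction on $\delta$. For $x \in M$, let $r(x)$ be the least $\xi$ with $x \in M_\xi$. Let $A = \{(x,y) \in M \times M : r(y) \leq r(x)\}$. By the induction hypothesis, every section of $A$ is meager. By Kuratowski--Ulam, $A$ is meager. Since $M \times M$ is the union of $A$ and its mirror image, it is meager too. Another application of Kuratowski--Ulam shows that $M$ is meager.
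\end{proof}

\section{Choice Functions for Families of Countable Sets}\label{choice functions}

Let $\Gamma$ be the countable group of permutations of $\omega$ that move finitely many points. It acts on $\seqs$ by the homeomorphisms $gz = z \circ g^{-1}$. Note that $\ran(gz) = \ran(z)$.

\begin{lemma}\label{algebra}
$(\ZF)$ Let $Q \subseteq \seqs$ be $\infty$-Borel. There is a construction sequence whose terms form a $\Gamma$-invariant algebra of subsets of $\seqs$ containing $Q$ and all clopen sets.
\end{lemma}

\begin{proof}
By Fact \ref{equivalent definition}, take a construction sequence in which $Q$ occurs, and put a list of the countably many clopen sets in front of it. Fix an enumeration of $\Gamma$ and replace each term $W$ by the block $\langle gW : g \in \Gamma\rangle$. The result is a construction sequence whose set of terms is $\Gamma$-invariant. Now repeat the following step $\omega$ times: append the complements and the pairwise unions of the terms listed so far, in order of their indices.
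\end{proof}

\begin{theorem}\label{choice function}
$(\ZF + \AD^+)$ Let $\langle \CC_\alpha : \alpha<\kappa\rangle$ be a sequence of families of nonempty countable sets of reals. If each $\CC_\alpha$ injects into $\reals$, then $\CC = \bigcup_{\alpha<\kappa}\CC_\alpha$ has a choice function.
\end{theorem}

\begin{proof}
The set
$$Q = \{z \in \seqs : \ran(z) \in \CC\}$$
is $\infty$-Borel by $\AD^+$. Fix a sequence $\langle W_\xi : \xi<\delta\rangle$ as in Lemma \ref{algebra}, and let $\CW = \{W_\xi : \xi<\delta\}$.

For $C \in \CC$, give $C$ the discrete topology and ${}^\omega C$ the product topology. This is a nonempty Polish space with basic open sets $N_s = \{z \in {}^\omega C : s \subseteq z\}$ for $s \in {}^{<\omega}C$. Call $W \subseteq \seqs$ \emph{$C$-small} if $W \cap {}^\omega C$ is meager in ${}^\omega C$. Say that $W$ \emph{singles out} the real $y$ for $C$ if
$$W \text{ is not $C$-small, and } \{z \in W : z(0) \neq y\} \text{ is $C$-small.}$$
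Given $W$ and $C$, there is at most one such $y$, and it belongs to $C$.

It suffices to show that for each $C \in \CC$, some $W_\xi$ singles out a real for $C$. The choice function then sends $C$ to the real singled out by $W_\xi$ for the least such $\xi$. So fix $C \in \CC$, and write ``small'' for ``$C$-small''.

\medskip
Claim 1: The quotient of $\CW$ by the ideal of its small members is countable.

For $W \in \CW$, let $T_W = \{s \in {}^{<\omega}C : N_s \setminus W \text{ is meager in } {}^\omega C\}$. By the Baire property, $T_W = T_{W'}$ if and only if $W \mathbin{\triangle} W'$ is small. The sets $T_W$ form a wellorderable family of subsets of the countable set ${}^{<\omega}C$. By Fact \ref{consequences of AD}, this family is countable. This proves Claim 1.

\medskip
Let $K$ be the Stone space of this quotient. Its points are the ultrafilters $u$ of $\CW$ with no small member, and its basic clopen sets are $\widehat{W} = \{u \in K : W \in u\}$ for $W \in \CW$. Since the quotient is countable, no choice is needed to see that $K$ is a nonempty compact metrizable space and that $\widehat{W} = \emptyset$ if and only if $W$ is small.

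For $u \in K$, let $\pi(u)$ be the unique point of the compact space $\seqs$ that lies in every clopen member of $u$. Then $\pi^{-1}[W] = \widehat{W}$ for all clopen $W$. In particular, $\pi : K \rightarrow \seqs$ is continuous.

\medskip
Claim 2: For each $W \in \CW$, $\pi^{-1}[W] \mathbin{\triangle} \widehat{W}$ is meager in $K$.

Use induction along the construction sequence. The clopen case was just noted, and both $W \mapsto \pi^{-1}[W]$ and $W \mapsto \widehat{W}$ respect complements. Suppose $W = \bigcup_{\eta \in J} W_\eta$, where the claim holds for each $W_\eta$ with $\eta \in J$. Let $O = \bigcup_{\eta \in J} \widehat{W}_\eta$, which is an open subset of $\widehat{W}$. By the induction hypothesis and Fact \ref{additivity} in $K$, $\pi^{-1}[W] \mathbin{\triangle} O$ is meager. It remains to see that $O$ is dense in $\widehat{W}$. Suppose $B \in \CW$ and $\widehat{B}$ meets $\widehat{W}$. Then $B \cap W$ is not small. By Fact \ref{additivity} in ${}^\omega C$, $B \cap W_\eta$ is not small for some $\eta \in J$. Hence $\widehat{B}$ meets $O$. This proves Claim 2.

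\medskip
The group $\Gamma$ preserves $\CW$ and acts on ${}^\omega C$ by homeomorphisms, so it preserves smallness. It therefore acts on $K$ by the homeomorphisms $gu = \{gW : W \in u\}$. One has $g\widehat{W} = \widehat{gW}$ and $\pi(gu) = g\pi(u)$.

\medskip
Claim 3: Every $\Gamma$-invariant subset of $K$ is meager or comeager.

Suppose $B,W \in \CW$ are not small. By the Baire property, there are $s \in T_B$ and $t \in T_W$. Choose $g \in \Gamma$ with $g[\dom(s)] \cap \dom(t) = \emptyset$. Then $gN_s \cap N_t$ is a nonempty open subset of ${}^\omega C$ in which $gB \cap W$ is comeager. Thus $gB \cap W$ is not small, so $g\widehat{B} \cap \widehat{W} \neq \emptyset$. The zero-one law now gives Claim 3.

\medskip
Since $C$ is countable, comeager many $z \in {}^\omega C$ have range $C$. So the complement of $Q$ is small, and $\widehat{Q} = K$. Let $D(u) = \ran(\pi(u))$, and note that $D(gu) = D(u)$ for all $g \in \Gamma$. By Claim 2, $D(u) \in \CC$ for comeager many $u \in K$. By Fact \ref{additivity}, there is an $\alpha<\kappa$ so that the invariant set $\{u : D(u) \in \CC_\alpha\}$ is nonmeager. By Claim 3, it is comeager.

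For this one $\alpha$, take an injection $f : \CC_\alpha \rightarrow \reals$. By Claim 3 again, for each $n \in \omega$ the bit $f(D(u))(n)$ is constant on a comeager set. Since $f$ is injective, $D$ takes a constant value $D_0 \in \CC_\alpha$ on a comeager set. Thus $\pi(u)(0) \in D_0$ for comeager many $u$. As $D_0$ is countable, there is a real $y$ so that the closed set $\{u : \pi(u)(0) = y\}$ is nonmeager. This set therefore contains some nonempty $\widehat{W}$.

This $W$ singles out $y$ for $C$. Indeed, $W$ is not small because $\widehat{W} \neq \emptyset$. The open set $\{z \in \seqs : z(0) \neq y\}$ is a countable union of clopen sets $B$. For each of them, $\widehat{W} \cap \widehat{B} = \widehat{W} \cap \pi^{-1}[B] = \emptyset$, so $W \cap B$ is small. Hence $\{z \in W : z(0) \neq y\}$ is small.
\end{proof}

\begin{remark}
Woodin's countable section uniformization is a special case of Theorem \ref{choice function}. If $R \subseteq \reals \times \reals$ has nonempty countable sections, then the family $\{\{x\} \times R_x : x \in \reals\}$ injects into $\reals$. Identifying $\reals \times \reals$ with $\reals$, one obtains a choice function for this family and hence a uniformization of $R$.
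\end{remark}

\section{Lower Bound on Cardinality}\label{section lower bound}

Neither smoothness nor $\infty$-Borel codes play any part in this direction.

\begin{theorem}\label{lower bound}
$(\ZF + \AD)$ If $\langle E_\alpha : \alpha<\kappa\rangle$ is a sequence of equivalence relations on $\reals$ with countable classes, then $\reals \times \kappa$ injects into $\bigsqcup_{\alpha<\kappa}\reals/E_\alpha$.
\end{theorem}

\begin{proof}
Each $E_\alpha$ has countable sections, so it is meager in $\reals^2$ by Kuratowski--Ulam. By Fact \ref{additivity}, $\bigcup_{\alpha<\kappa}E_\alpha$ is meager. Mycielski's theorem gives a set $P \approx \reals$ in which no two distinct points are related by any $E_\alpha$. The map $(x,\alpha) \mapsto (\alpha,[x]_{E_\alpha})$ is injective on $P \times \kappa$.
\end{proof}

\section{Upper Bound on Cardinality}\label{section upper bound}

\begin{theorem}\label{upper bound}
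$(\ZF + \AD^+)$ If $\langle E_\alpha : \alpha<\kappa\rangle$ is a sequence of smooth equivalence relations on $\reals$ with countable classes, then $\bigsqcup_{\alpha<\kappa}\reals/E_\alpha$ injects into $\reals \times \kappa$.
\end{theorem}

\begin{proof}
Theorem \ref{choice function}, applied with $\CC_\alpha = \reals/E_\alpha$, gives a choice function $c$ for $\bigcup_{\alpha<\kappa}\reals/E_\alpha$. Distinct classes of the same $E_\alpha$ are disjoint, so $(\alpha,C) \mapsto (c(C),\alpha)$ is injective.
\end{proof}

\begin{definition}\label{jonsson}
A set $X$ is J\'onsson (or has the J\'onsson property) if for each $F : [X]^{<\omega}_= \rightarrow X$, some $Y \subseteq X$ satisfies $Y \approx X$ and $F[[Y]^{<\omega}_=] \neq X$.
\end{definition}

\begin{fact}\label{product jonsson}
$(\ZF + \AD)$ (\cite{Chan}) For every ordinal $\kappa$, $\reals \times \kappa$ is J\'onsson.
\end{fact}

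\begin{proof}
Let $F : [\reals \times \kappa]^{<\omega}_= \rightarrow \reals \times \kappa$. The empty sequence has a value under $F$, so $\kappa > 0$. Suppose $n \geq 1$ and $t = \langle (i_j,\alpha_j) : j<m\rangle \in [n \times \kappa]^{<\omega}_=$. For $x \in [\reals]^n_=$, let $t[x] = \langle (x(i_j),\alpha_j) : j<m\rangle$, which belongs to $[\reals \times \kappa]^{<\omega}_=$. For $y \in \reals$, let
$$A_{n,t,y} = \{x \in [\reals]^n_= : F(t[x]) = (y,0)\}.$$
For fixed $(n,t)$, these are pairwise disjoint subsets of $\reals^n$ with the Baire property. So the set of $y$ for which $A_{n,t,y}$ is nonmeager is countable, and hence meager. The pairs $(n,t)$ can be wellordered. By Fact \ref{additivity}, there is a single $y$ so that $A_{n,t,y}$ is meager for all $(n,t)$. For this $y$, each $M_n = \bigcup_t A_{n,t,y}$ is meager, again by Fact \ref{additivity}.

Let $P$ be given by Mycielski's theorem for $\langle M_n : n \geq 1\rangle$, and let $Y = P \times \kappa$. Then $Y \approx \reals \times \kappa$. Every member of $[Y]^{<\omega}_=$ has the form $t[x]$ for some $n \geq 1$, $t \in [n \times \kappa]^{<\omega}_=$, and $x \in [P]^n_=$. Hence $(y,0) \notin F[[Y]^{<\omega}_=]$.
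\end{proof}

\begin{theorem}\label{main theorem}
$(\ZF + \AD^+)$ If $\langle E_\alpha : \alpha<\kappa\rangle$ is a sequence of smooth equivalence relations on $\reals$ with countable classes, then $\bigsqcup_{\alpha<\kappa}\reals/E_\alpha \approx \reals\times\kappa$, and this set is J\'onsson.
\end{theorem}

\begin{proof}
The bijection comes from Theorem \ref{lower bound}, Theorem \ref{upper bound}, and the Cantor--Schr\"oder--Bernstein theorem. The J\'onsson property is preserved by bijections, so Fact \ref{product jonsson} gives the second assertion.
\end{proof}

\end{document}
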